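\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
AN ORIENTATION CRITERION FOR COLORABILITY\\
THAT SURVIVES THE ADDITION OF A SPARSE GRAPH
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\

1. Yu.\,V.\,Matiyasevich [1] and, later, N.\,Alon and M.\,Tarsi [2] showed how to
deduce the colorability of a graph from a signed count of its orientations. In
the best known case no counting is needed: an orientation with out-degrees at
most $m$ and without odd directed cycles guarantees a coloring in $m+1$ colors.
By an observation of Bondy, Boppana and Siegel recorded in [2], the same holds
for every \emph{kernel-perfect} orientation. This means that each induced
subgraph has an independent set, a \emph{kernel}, which receives an arc from each
of the remaining vertices of that subgraph. Acyclic orientations are
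kernel-perfect. So are orientations without odd directed cycles [3], and the
orientations of line graphs used by F.\,Galvin [4].

Now add to such a graph a much sparser one, for instance a forest. Does the
number of colors remain close to $m$?

For acyclic orientations this is an old question. A graph is called
\emph{$m$-degenerate} if it has an acyclic orientation with out-degrees at most
$m$. Tarsi asked whether the union of a $2$-degenerate graph and a forest is
always $5$-colorable. More generally, R.\,Klein and J.\,Sch\"onheim [5]
conjectured that a union of graphs of degeneracies $m_1,\dots,m_p$ can be colored
in
\begin{equation}
\sum_i m_i+\Bigl\lfloor \tfrac12\Bigl(1+\sqrt{1+8\textstyle\sum_{i<j}m_im_j}\,\Bigr)\Bigr\rfloor
\label{KS}
\end{equation}
colors. For two graphs, of degeneracies $m$ and $t$, this number is about
$m+t+\sqrt{2mt}$. The best general upper bounds known to us are the evident ones,
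$(m+1)(t+1)$ and $2(m+t)$. Already for a forest they exceed the conjectured value
by a factor tending to $2$.

We remove this factor, and not only for acyclic orientations. Say that a finite
simple graph $L=(X,U)$ has an \emph{$(m,t)$-orientation} if $U$ can be split into
two parts so that the first part has a kernel-perfect orientation $D$ with
out-degrees at most $m$, and the second has an acyclic orientation $F$ with
out-degrees at most $t$. An edge of the first part may be given both directions.
Nothing is assumed about in-degrees.

\

There is an absolute constant $C$ with the following property. Let $m$ and $t$ be
integers, $1\le t\le m/2$. In order that every graph with an $(m,t)$-orientation
be colorable in $k$ colors, it is
\begin{itemize}
\item SUFFICIENT that $k\ge m+C\,m^{8/9}t^{1/9}$;
\item NECESSARY that $k\ge m+\lfloor\sqrt{2mt}\rfloor$.
\end{itemize}

The sufficient condition is the new result. The necessary one comes from complete
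graphs, as does \eqref{KS}. For small $t$ the proof gives a better and explicit
estimate: for every integer $s\ge 20$,
\begin{equation}
m\ge 100\,t\,s^7\lceil\ln 4m\rceil^2
\quad\Longrightarrow\quad
\chi(L)\le\Bigl(1+\frac 8s\Bigr)m .
\label{explicit}
\end{equation}

Here are three consequences.

(i) The union of graphs of degeneracies $m_2,\dots,m_p$ is
$2(m_2+\dots+m_p)$-degenerate. Hence \emph{the conjecture of Klein and
Sch\"onheim is asymptotically true whenever $m_2+\dots+m_p=o(m_1)$}. In
particular, by \eqref{explicit}, an $m$-degenerate graph together with a forest
can be colored in $m+O(m^{6/7}\ln^{2/7}m)$ colors.

(ii) Suppose that in an orientation with out-degrees at most $m$ all odd directed
cycles can be destroyed by deleting the edges of an $o(m)$-degenerate subgraph.
Then the graph can be colored in $(1+o(1))m$ colors.

(iii) Take a bipartite multigraph of maximum degree $\Delta$, and declare some
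pairs of its edges to be in conflict, the graph of conflicts being
$o(\Delta)$-degenerate. Then there is a proper edge coloring in $(1+o(1))\Delta$
colors in which conflicting edges differ. Here $D$ is the orientation from [4].

The bound on out-degrees cannot be replaced by a bound on the chromatic number. A
complete $m$-partite graph needs $2m$ colors once an edge is added inside each
part. Nor does the result follow from a better ordering of the vertices. Take the
$m$-th power of a long path, and join each of its first $m$ and last $m$ vertices
to its own $m$ vertices in the middle of the path. We have added a forest to an
$m$-degenerate graph, and all degrees are now at least $2m$.

We do not obtain the exact value \eqref{KS}, nor the order $\sqrt{mt}$ of its
second term, and Tarsi's question remains open. We also do not know whether the
result extends to list colorings, or to all orientations with a non-zero signed
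count.

The proof cuts the graph into pieces that contain no arc of $F$. Repeated
splitting with the Local Lemma [6] is a method of Alon [7]. It does not apply
directly, because in-degrees are unbounded. We overcome this by combining three
devices known from other settings. The first is vertex weights of
Perron--Frobenius type, as in the work on majority colorings of digraphs [8, 9].
The second is the omission of every $s$-th level, as in B.\,Baker's algorithms
[10]. The third is the random rounding of an equilibrium, as in the theory of
Lipschitz games [11].

\vspace{3mm}
2. Everything rests on a partition lemma in which kernels play no part. All
digraphs are finite and have no loops. If the arcs of a digraph $H$ carry weights
$\omega(vu)$, then the \emph{load} of a vertex $v$ in a set $Y$ is
$\sum_{u\in Y}\omega(vu)$, where $\omega(vu)=0$ if there is no arc from $v$ to
$u$.

\

\textsc{Lemma.} \emph{Let $M$, $W$, $t$ and $s\ge20$ be positive integers, let
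$l=\lceil\ln 4M\rceil$, and suppose that}
\begin{equation}
M\ge 100\,W t\,s^7l^2 .
\label{hyp}
\end{equation}
\emph{Let $H$ and $F$ be digraphs on a set $X$. Suppose that the arcs of $H$ have
weights from $\{1,\dots,W\}$, that every vertex has load at most $M$ in $X$, and
that $F$ is acyclic with out-degrees at most $t$. Then $X$ can be split into
$T=4ts^4l$ classes, possibly empty, so that no class contains both ends of an arc
of $F$, and the load of every vertex in its own class is at most}
\begin{equation}
\Bigl(1+\frac8s\Bigr)\frac MT-1 .
\label{target}
\end{equation}

\

The estimate \eqref{explicit} follows at once. Deleting a kernel from a digraph
lowers the out-degree of every remaining vertex. Hence a kernel-perfect digraph
with out-degrees at most $n$ can be colored in $n+1$ colors. Apply the Lemma with
$H=D$, $W=1$ and $M=m$. Each class spans only edges of $D$, so it can be colored
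in at most $(1+8/s)m/T$ colors. We use disjoint sets of colors for different
classes.

For the proof of the Lemma put
\begin{equation*}
\varepsilon=\frac1s,\quad r=2sl,\quad q=trs,\quad T_0=2sq,\quad
d=\frac{M}{(1-\varepsilon)^3\,T}+2 .
\end{equation*}
Then $T=sT_0$, and with the help of \eqref{hyp} we get
\begin{equation}
\frac{tr}{q}=\varepsilon,\qquad q+t\le\varepsilon T_0,\qquad
d\ge\frac MT\ge 25\,Ws^3l,\qquad T_0+2\le M .
\label{params}
\end{equation}
Since $\varepsilon\le1/20$, we have
$(1+7\varepsilon)(1-\varepsilon)^3\ge1+4\varepsilon-18\varepsilon^2\ge1+3\varepsilon$.
Thus $(1+3\varepsilon)d\le(1+7\varepsilon)M/T+3$. As $\varepsilon M/T\ge4$, this
does not exceed \eqref{target}. So it is enough to keep the load of each vertex
in its own class below $(1+3\varepsilon)d$.

\vspace{3mm}
3. We first arrange the vertices in levels. Write $v\to u$ if there is an arc from
$v$ to $u$ in $H$ or in $F$. Each vertex has at most $M+t\le 2M$ out-neighbors in
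this sense. Put $b=4M$, so that $b\le e^{l}$, and let
\begin{equation*}
w(u)=\sum_{n\ge0}b^{-n}\cdot
(\text{the number of directed walks of length $n$ ending at $u$}).
\end{equation*}
There are at most $|X|(2M)^n$ walks of length $n$ altogether, so the series
converges. Clearly
\begin{equation}
w(u)=1+\frac1b\sum_{v\to u}w(v).
\label{weights}
\end{equation}
The \emph{level} of $v$ is $h(v)=\lfloor\log_b w(v)\rfloor$. By \eqref{weights},
\begin{equation}
v\to u\quad\Longrightarrow\quad h(u)\ge h(v)-1 .
\label{down}
\end{equation}

The classes are filled in $s$ stages, numbered $0,\dots,s-1$. Each stage has $T_0$
classes of its own. A vertex $v$ is \emph{active} at stage $i$ if it has not been
placed in a class at an earlier stage and $h(v)\not\equiv i\pmod s$. The active
vertices with a given value of $\lfloor (h(v)-i)/s\rfloor$ form a \emph{block},
and we call this value the height of the block.

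Blocks have two properties. First, by \eqref{down}, no arc leads from a block to
a lower block of the same stage, because an omitted level lies between them.
Second,
\begin{equation}
\text{each vertex has at most $b^s$ in-neighbors in its own block.}
\label{indeg}
\end{equation}
Indeed, if $u$ and $v$ lie in one block, then $h(v)\ge h(u)-s+2$, so
$w(v)\ge b^{h(u)-s+2}$. On the other hand, \eqref{weights} gives
$\sum_{v\to u}w(v)<b^{h(u)+2}$.

Within a stage we treat the blocks from the highest to the lowest. In Sections 4
and 5 we show that, whatever has been done before, some vertices of the current
block $B$ can be placed in the $T_0$ classes of the stage so that the following
holds for every $v\in B$.
\begin{itemize}
\item[(A)] If $v$ is placed, then its class contains no $F$-out-neighbor of $v$,
and the load of $v$ in this class is less than $(1+3\varepsilon)d$.
\item[(B)] If $v$ is not placed, then its load in the union of the classes of
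this stage is at least $(1-\varepsilon)^2T_0(d-1)$.
\end{itemize}

Let us check that this proves the Lemma. The vertices added to these classes
afterwards come from lower blocks. They are not out-neighbors of $v$, so (A)
remains true to the end. It remains to see that every vertex is placed. A vertex
that is never placed is active at $s-1$ stages. Different stages have disjoint
classes, so by (B) the load of this vertex in $X$ is at least
\begin{equation*}
(s-1)(1-\varepsilon)^2T_0(d-1)=(1-\varepsilon)^3\,T(d-1)>M,
\end{equation*}
which is impossible.

\vspace{3mm}
4. Fix a stage and a block $B$, and number the classes of the stage
$1,\dots,T_0$. We begin with a fractional placement in which each vertex is either
left out or spread thinly over many classes.

For $v\in B$ let $a_{vj}$ be the load of $v$ in class $j$ before $B$ is treated.
Call $j$ \emph{closed} to $v$ if at that moment it contains an $F$-out-neighbor
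of $v$, and \emph{open} otherwise. At most $t$ classes are closed to $v$. Let
$\psi(z)=\min(1,\max(0,z))$. For a point $x=(x_{vj})$ of the cube
$[0,1]^{B\times\{1,\dots,T_0\}}$ define
\begin{equation*}
\lambda_{vj}=a_{vj}+\sum_{u\in B}\omega(vu)\,x_{uj},\qquad
g_{vj}=\begin{cases}\psi(d-\lambda_{vj})&\text{if $j$ is open to $v$,}\\
0&\text{otherwise,}\end{cases}
\end{equation*}
\begin{equation*}
\gamma_v=\sum_j g_{vj},\qquad p_v=\psi(\gamma_v-q),\qquad
x'_{vj}=\frac{p_v\,g_{vj}}{\max(\gamma_v,q)} .
\end{equation*}
The map $x\mapsto x'$ is a continuous map of the cube into itself. By Brouwer's
theorem it has a fixed point. From now on all these quantities are taken at that
point.

If $p_v=0$, then $x_{vj}=0$ for all $j$, and we put $\mu_{vj}=0$. If $p_v>0$, then
$\gamma_v>q$, and the numbers $\mu_{vj}=g_{vj}/\gamma_v$ form a probability
distribution $\mu_v$ on the classes. In both cases
\begin{equation}
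x_{vj}=p_v\mu_{vj},\qquad \sum_jx_{vj}=p_v,\qquad \mu_{vj}\le\frac1q ,
\label{spread}
\end{equation}
and
\begin{equation}
\mu_{vj}>0\quad\Longrightarrow\quad \text{$j$ is open to $v$ and }\lambda_{vj}<d .
\label{light}
\end{equation}

Suppose that $p_v<1$. Then $\gamma_v<q+1$, so $g_{vj}=1$ for at most $q$ classes.
At least $T_0-q-t\ge(1-\varepsilon)T_0$ classes are therefore open and have
$g_{vj}<1$, that is, $\lambda_{vj}>d-1$. Put
\begin{equation*}
\Lambda_v=\sum_j\lambda_{vj}=\sum_ja_{vj}+\sum_{u\in B}\omega(vu)\,p_u .
\end{equation*}
We have shown that
\begin{equation}
p_v<1\quad\Longrightarrow\quad \Lambda_v\ge(1-\varepsilon)T_0(d-1)\ge d .
\label{served}
\end{equation}

\vspace{3mm}
5. Next we round the fractional placement. Each $v\in B$ receives a random bit
$\beta_v$, equal to $1$ with probability $p_v$. Each $v\in B$ with $p_v>0$ also
draws a sequence of $r$ classes from the distribution $\mu_v$. All bits and all
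draws are independent.

Let $Z_v$ be the set of all classes drawn by the $F$-out-neighbors of $v$ in $B$.
It does not depend on the draws of $v$, and $|Z_v|\le tr$. By \eqref{params} and
\eqref{spread},
\begin{equation}
\sum_{j\in Z_v}\mu_{vj}\le\varepsilon .
\label{small}
\end{equation}
If $\beta_v=1$, we place $v$ in the first class of its sequence that lies outside
$Z_v$, provided there is one. If $\beta_v=0$, we do not place $v$. By this rule and
\eqref{light}, a placed vertex never shares its class with one of its
$F$-out-neighbors.

Let $E_v$ be the event that at least one of the following occurs:
\begin{itemize}
\item[(a)] $p_v>0$, and all $r$ classes drawn by $v$ lie in $Z_v$;
\item[(b)] for some $j$ with $\mu_{vj}>0$, the resulting load $S_{vj}$ of $v$ in
class $j$ is at least $(1+3\varepsilon)d$;
\item[(c)] $p_v<1$, and the sum $S_v=\sum_ja_{vj}+\sum_{u\in B}\omega(vu)\beta_u$
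is less than $(1-\varepsilon)\Lambda_v$.
\end{itemize}

By \eqref{small}, the probability of (a) is at most
$\varepsilon^{r}\le20^{-2sl}\le e^{-5sl}$.

For (b), fix $j$. Since $F$ is acyclic, we can reveal the random choices vertex by
vertex so that each vertex comes after all its $F$-out-neighbors. When $u$ is
reached, $Z_u$ is known, and the choices of $u$ decide where it is placed. By
\eqref{small}, the conditional probability that $u$ goes to class $j$ is at most
\begin{equation*}
p_u\mu_{uj}(1+\varepsilon+\varepsilon^2+\cdots)=\frac{x_{uj}}{1-\varepsilon}.
\end{equation*}
We use the inequalities
$e^{\varepsilon\omega/W}-1\le(e^{\varepsilon}-1)\omega/W$ for $0\le\omega\le W$
and $\varepsilon\le e^{\varepsilon}-1\le\varepsilon+\varepsilon^2$. Taking
conditional expectations successively and using \eqref{light}, we get
\begin{equation*}
\mathbb E\,e^{\varepsilon S_{vj}/W}
\le\exp\Bigl(\frac{(e^{\varepsilon}-1)\lambda_{vj}}{(1-\varepsilon)W}\Bigr)
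\le\exp\Bigl(\bigl(\varepsilon+\tfrac52\varepsilon^2\bigr)\frac dW\Bigr).
\end{equation*}
By Markov's inequality and \eqref{params},
\begin{equation*}
\mathbb P\bigl(S_{vj}\ge(1+3\varepsilon)d\bigr)\le e^{-\varepsilon^2d/(2W)}\le e^{-5sl}.
\end{equation*}

For (c), the sum $S_v$ has mean $\Lambda_v$ and the bits are independent. In the
same way we get
$\mathbb E\,e^{-\varepsilon S_v/W}\le\exp\bigl((e^{-\varepsilon}-1)\Lambda_v/W\bigr)$.
Since $e^{-\varepsilon}-1\le-\varepsilon+\varepsilon^2/2$, the probability of (c)
is at most $e^{-\varepsilon^2\Lambda_v/(2W)}$. By \eqref{served} this is again at
most $e^{-5sl}$.

Altogether,
\begin{equation*}
\mathbb P(E_v)\le(T_0+2)\,e^{-5sl}\le e^{(1-5s)l}.
\end{equation*}

The event $E_v$ is determined by the choices at those vertices which can be reached
from $v$ by a directed path of length at most $2$ inside $B$. There are at most
$1+2M+4M^2\le b^2$ of them. By \eqref{indeg}, a given vertex can be reached in
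this way from at most $1+b^s+b^{2s}\le b^{2s+1}$ vertices. So $E_v$ shares random
choices with at most $b^{2s+3}\le e^{(2s+3)l}$ of the events, itself included.
Since
\begin{equation*}
e\cdot e^{(1-5s)l}\cdot e^{(2s+3)l}=e^{1-(3s-4)l}<1,
\end{equation*}
the symmetric form of the Local Lemma provides an outcome of positive probability
in which no $E_v$ occurs.

In this outcome (a) never occurs, so a vertex $v$ is placed exactly when
$\beta_v=1$. Property (A) holds because (b) does not occur. If $v$ is not placed,
then $p_v<1$, and $S_v$ is the load of $v$ in the union of the classes of the
stage. So (B) follows from \eqref{served}, because (c) does not occur. The Lemma
is proved.

\vspace{3mm}
6. It remains to remove the logarithm from \eqref{explicit}. We do so by first
cutting the graph into pieces whose out-degrees are bounded in terms of $m/t$
alone.

Let $W\ge W_0$ be an integer, where $W_0$ is a sufficiently large absolute
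constant. For an integer $M\ge W$ consider the graphs whose edges split into a
kernel-perfect digraph $D$ and an acyclic digraph $F$ with
\begin{equation*}
\deg^+_D(v)+W\deg^+_F(v)\le M\qquad\text{for every vertex }v .
\end{equation*}
Let $f(M)$ be the largest chromatic number of such a graph. It is finite, since a
graph oriented with out-degrees at most $M$ is $2M$-degenerate. We claim that
\begin{equation}
f(M)\le\bigl(1+10\,W^{-1/8}\bigr)M .
\label{claim}
\end{equation}

First let $M<W^4$. Our graphs have $(M,\lfloor M/W\rfloor)$-orientations. Take
$s=\lfloor W^{1/8}\rfloor$. For large $W$ we have $s\ge20$ and
$100\,s^7\lceil\ln4M\rceil^2\le W$. So \eqref{explicit} applies and gives
\begin{equation}
f(M)\le\bigl(1+9\,W^{-1/8}\bigr)M\qquad(W\le M<W^4).
\label{base}
\end{equation}

Now let $M\ge W^4$. Let $H$ consist of the arcs of $D$ with weight $1$ and the arcs
of $F$ with weight $W$. Apply the Lemma to $H$, with the empty digraph as the
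acyclic one, with $t=1$, and with $s=\lfloor M^{1/20}\rfloor$. For large $W$ we
have $s\ge20$, and \eqref{hyp} holds because $Ws^7\le M^{3/5}$. Also
$4\le T\le M^{1/4}$. Hence the number $M'=\lfloor(1+8/s)M/T\rfloor$ satisfies
$W\le M'\le M/2$. Kernel-perfectness and acyclicity pass to induced subdigraphs,
so each class can be colored in $f(M')$ colors. Therefore $f(M)\le Tf(M')$, and
\begin{equation*}
\frac{f(M)}{M}\le\bigl(1+9M^{-1/20}\bigr)\frac{f(M')}{M'} .
\end{equation*}
Repeat this step until the argument falls into the range of \eqref{base}. The
values at which the step is applied are at least $W^4$, and each is at most half
the preceding one. So the product of the factors is at most
\begin{equation*}
\exp\Bigl(9\,W^{-1/5}\sum_{i\ge0}2^{-i/20}\Bigr)\le\exp\bigl(270\,W^{-1/5}\bigr).
\end{equation*}
As $1/5>1/8$, this and \eqref{base} give \eqref{claim} for large $W$.

Let $L$ have an $(m,t)$-orientation. Put $\delta=(t/m)^{1/9}$ and
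$W=\lceil\delta^{-8}\rceil$, so that $W^{-1/8}\le\delta\le1$ and $Wt\le2\delta m$.
If $W\ge W_0$, then by \eqref{claim}
\begin{equation*}
\chi(L)\le f(m+Wt)\le(1+10\delta)(1+2\delta)m\le(1+32\delta)m .
\end{equation*}
If $W<W_0$, then $\delta>W_0^{-1/8}$, and
\begin{equation*}
\chi(L)\le2(m+t)+1\le4m\le\bigl(1+3W_0^{1/8}\delta\bigr)m .
\end{equation*}
Since $\delta m=m^{8/9}t^{1/9}$, the sufficient condition holds with
$C=\max(32,\,3W_0^{1/8})$.

For the necessary condition put $J=\lfloor\sqrt{2mt}\rfloor$, so that $J\le m$.
Take the complete graph on the vertices $y_1,\dots,y_m,z_0,\dots,z_{J-1}$, listed
in this order. For $i=0,\dots,J-1$ in turn, choose $i$ of the edges that join
$z_i$ to the vertices $y_j$. In doing so, run through the indices $j$ cyclically,
each time continuing from where the previous choice stopped. In all,
$J(J-1)/2\le mt$ edges are chosen, so each $y_j$ meets at most $t$ of them. Direct
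the chosen edges from $y_j$ to $z_i$, and call the result $F$. Direct every other
edge toward its earlier end, and call the result $D$. Both digraphs are acyclic,
with out-degrees at most $t$ and $m$ respectively. Thus $K_{m+J}$ has an
$(m,t)$-orientation, which forces $k\ge m+J$.

\begin{center}
References
\end{center}

1. Matiyasevich Yu.V. A criterion for vertex colorability of a graph stated in
terms of edge orientations (in Russian). \emph{Diskretnyi Analiz}, 1974, issue 26,
pp.\,65--71; English translation on arXiv, December 2007.

2. Alon N., Tarsi M. Colorings and orientations of graphs. \emph{Combinatorica},
1992, 12:2, pp.\,125--134.

3. Richardson M. Solutions of irreflexive relations. \emph{Ann. of Math.}, 1953,
58, pp.\,573--590.

4. Galvin F. The list chromatic index of a bipartite multigraph. \emph{J. Combin.
Theory Ser. B}, 1995, 63, pp.\,153--158.

5. Klein R., Sch\"onheim J. On the colorability of graphs decomposable into
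degenerate graphs with specified degeneracy. \emph{Australas. J. Combin.}, 1995,
12, pp.\,201--208.

6. Erd\H{o}s P., Lov\'asz L. Problems and results on 3-chromatic hypergraphs and
some related questions. In: \emph{Infinite and Finite Sets}, North-Holland, 1975,
pp.\,609--627. For the form used here see Alon N., Spencer J.H. \emph{The
Probabilistic Method}, Wiley, Chapter 5.

7. Alon N. The strong chromatic number of a graph. \emph{Random Structures and
Algorithms}, 1992, 3, pp.\,1--7.

8. Gir\~ao A., Kittipassorn T., Popielarz K. Generalized majority colourings of
digraphs. \emph{Combin. Probab. Comput.}, 2017, 26, pp.\,850--855.

9. Knox F., \v{S}\'amal R. Linear bound for majority colourings of digraphs.
\emph{Electron. J. Combin.}, 2018, 25:3.

10. Baker B.S. Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 1994, 41, pp.\,153--180.

11. Azrieli Y., Shmaya E. Lipschitz games. \emph{Math. Oper. Res.}, 2013, 38,
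pp.\,350--357.

\end{document}
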